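\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\mitl}{\mathsf{MITL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\tptl}{1\text{-}\mathsf{TPTL}}
\newcommand{\regmtl}{\mathsf{RatMTL}}
\newcommand{\sfmtl}{\mathsf{SfrMTL}}
\newcommand{\reg}{\mathsf{Rat}}
\newcommand{\ureg}{\mathsf{URat}}
\newcommand{\UM}{\mathsf{UM}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\po}{\mathsf{po}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\nx}{\mathsf{O}}
\newcommand{\fut}{\Diamond}
\newcommand{\wB}{\Box^{\mathsf{ns}}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\last}{\mathsf{last}}
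\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\Jump}{\mathsf{Jump}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Rational Metric Temporal Logic with a Single Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic $\regmtl$ of Krishna, Madnani and Pandya adds rational expression modalities to pointwise $\mtl$. We give short proofs of both of their main theorems. The first reduces satisfiability of $\regmtl$ to that of $\mtl$ and bounds the complexity of three fragments. We obtain the reduction and both upper bounds from one identity, which cuts a run of a nondeterministic automaton at an integer time. The $\mathbf{F}_{\omega^\omega}$ lower bound comes from one parity formula. The second theorem equates the star-free fragment $\sfmtl$, one-variable $\mathsf{TPTL}$ and partially ordered 1-clock alternating timed automata. We derive its hard direction from the syntactic congruence of a star-free language.
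\end{abstract}

\section{Introduction}

Metric temporal logic ($\mtl$) is decidable over finite timed words \cite{OW07}, but it cannot say that an event occurs an even number of times in a time window. Krishna, Madnani and Pandya \cite{KMP17} therefore added two modalities. The modality $\reg_I$ matches a rational expression against all positions at a distance in $I$. The modality $\ureg_I$ matches it against the positions leading up to some witness at a distance in $I$. Their first main result is that the resulting logic $\regmtl$ reduces to $\mtl$, with complexity bounds for its non-punctual fragments. Their second is a characterization of its star-free fragment by automata.

The reduction in \cite{KMP17} determinizes each expression and starts a run at every position. It merges runs that meet, enumerates the possible sequences of merges by nested until and since formulae, and finally eliminates since. The two modalities, unbounded intervals and modulo counting each have their own construction. Other routes to parts of the result are known. Decidability alone follows from a translation to 1-clock alternating timed automata \cite{KMP17,KMP18}, which gives neither the reduction to $\mtl$ nor an elementary bound. Ferr\`ere \cite{Fer18} and Ho \cite{Ho19} obtained $\EXPSPACE$ for non-punctual automaton modalities by constructing timed automata.

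Our first contribution is a single reduction that gives decidability and both upper bounds (Theorem~\ref{thm:sat}). It rests on three observations.
\begin{enumerate}
\item Once dummy positions mark the ends of its window, $\reg$ is a special case of $\ureg$.
\item Unless the number of integer times between a position and its witness equals an endpoint of $I$, a finite automaton can tell whether their distance is in $I$.
\item In the two remaining cases, cut the run at the last integer time. Each half is an untimed property that a fresh proposition can record, and one until joins the halves. If $I$ is non-punctual, this until needs only a one-sided bound.
\end{enumerate}
There is no determinization, no merging of runs and no construction of a timed automaton. Our second contribution is a proof of the characterization (Theorem~\ref{thm:equiv}) in which one disjunction replaces the calculus of behaviour descriptions of \cite{KMP17} and the automaton normal form of \cite{KMP18}.

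Several ingredients are borrowed. Oversampling and the cyclic colouring of integer times come from \cite{MKP14,KMP17}. A run is already split at an integer time in \cite{KMP17}, where the halves are sequences of merges. The closest work to our cut is \cite{KMMP21}, which uses integer points to reduce a richer non-punctual logic to one-sided timed \emph{automaton} modalities, and then relies on \cite{Ho19}. Computing a sliding window from a suffix and a prefix is also a standard algorithmic device \cite{vH92}. Further credits appear where the ideas are used.

\section{Logics over Timed Words}

A \emph{timed word} over a finite set $\Sigma$ of propositions is a nonempty finite sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $\emptyset\ne\sigma_i\subseteq\Sigma$ and $0=\tau_1\le\tau_2\le\cdots$. Its length is $|\rho|$. For positions $i\le j$ we write $(i,j]$ for the sequence $i+1,\dots,j$, and similarly $(i,j)$, $[i,j)$ and $[i,j]$. A time interval $I=\langle l,u\rangle$ is nonempty, has $l\in\mathbb N$ and $u\in\mathbb N\cup\{\infty\}$, and may be open or closed at each finite end. It is \emph{punctual} if $l=u$. It is \emph{one-sided} if it is $\langle l,\infty)$, or $[0,u\rangle$ with $u>0$. All constants are written in binary.

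\paragraph{Metric Temporal Logic.}
$\mtl$ is built from propositions, $\top$, Boolean connectives and $\until_I$. The formula $\varphi_1\until_I\varphi_2$ holds at $i$ if there is $j>i$ such that $\tau_j-\tau_i\in I$, $\varphi_2$ holds at $j$, and $\varphi_1$ holds throughout $(i,j)$. A \emph{model} of a formula is a timed word in which it holds at position $1$. We use
\[
\fut_I\varphi=\top\until_I\varphi,\qquad \Box_I\varphi=\neg\fut_I\neg\varphi,\qquad
\nx_I\varphi=\bot\until_I\varphi,\qquad \wB\varphi=\varphi\wedge\Box\varphi,
\]
and omit $I$ when it is $[0,\infty)$. The fragment $\mitl$ has only non-punctual intervals, and $\mitl_{0,\infty}$ has only one-sided ones.

\paragraph{Rational Modalities.}
An \emph{automaton} is an NFA with one initial state whose transitions are labelled by formulae. A run on a sequence of positions is a path whose labels hold, in order, at those positions. A rational expression over formulae converts to an automaton in polynomial time, so we use the two interchangeably. The \emph{$I$-window} of $i$ is the sequence of positions $k>i$ with $\tau_k-\tau_i\in I$.\footnote{The condition $k>i$ matters only if $0\in I$. It is implicit in the way $\reg_{[0,0]}$ is used in the expressiveness proofs of \cite{KMP17}. Theorem~\ref{thm:sat} also holds without it; see the end of Section~\ref{sec:upper}.} The logic $\regmtl$ adds two modalities to $\mtl$.
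\begin{itemize}
\item $\reg_IA$ holds at $i$ if $A$ accepts the $I$-window of $i$.
\item $\varphi_1\,\ureg_{I,A}\,\varphi_2$ is $\varphi_1\until_I\varphi_2$ with the further requirement that $A$ accepts $(i,j)$.
\end{itemize}
Take the $n$-state automaton which checks that the number of positions satisfying $\theta$ is $k$ modulo $n$. The corresponding instances of $\reg$ and $\ureg$ are the modulo counting modalities $\MC_I^{k\%n}\theta$ and $\UM$. The logic $\mitl+op$ extends $\mitl$ by $op$, with non-punctual intervals only.

We use the following known results. None of them concerns the rational modalities.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] Satisfiability of $\mtl$ over finite timed words is decidable \cite{OW07}.
\item[(b)] Satisfiability is $\EXPSPACE$-hard for $\mitl$ and in $\PSPACE$ for $\mitl_{0,\infty}$ (\cite{AFH96}; see \cite{Ras99,KMMP23} for the pointwise semantics).
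\item[(c)] The following problem is $\mathbf F_{\omega^\omega}$-hard \cite{CS08,Sch16}. Given a finite graph whose edges are labelled by writes $!m$ and reads $?m$, and vertices $v\ne v'$, can some path from $v$ to $v'$ be executed on one initially empty FIFO channel that may lose messages?
\item[(d)] A language of nonempty finite words is star-free iff it is definable in $\mathsf{FO}[<]$ iff it is definable in $\ltl$ with strict until. The syntactic congruence of a star-free language has finitely many classes, all star-free. (These results are due to Sch\"utzenberger, McNaughton and Papert, and Kamp; see \cite{DG08}.)
\end{enumerate}
\end{theorem}

\section{Decidability and Complexity of $\regmtl$}

This section proves the first main theorem of \cite{KMP17}. Part (3) is stated there with the upper bound $2\EXPSPACE$. The sharper bound is known from \cite{Fer18,Ho19}.

\begin{theorem}\label{thm:sat}\leavevmode
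\begin{enumerate}
\item[(1)] From a $\regmtl$ formula one can compute an equisatisfiable $\mtl$ formula. Hence satisfiability of $\regmtl$ is decidable.
\item[(2)] For $\mitl+\UM$, satisfiability is $\EXPSPACE$-complete.
\item[(3)] For $\mitl+\ureg$, it is $\EXPSPACE$-complete.
\item[(4)] For $\mitl+\MC$, it is $\mathbf F_{\omega^\omega}$-hard.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:sat}.1--\ref{thm:sat}.3}\label{sec:upper}

Fix a $\regmtl$ formula $\varphi$ over $\Sigma$. Let $K$ be the largest finite endpoint in $\varphi$, or $1$ if that is larger. We regard each $\until_I$ in $\varphi$ as a $\ureg$ whose automaton accepts everything.

\paragraph{Oversampling.}
We add propositions $\opn$, $\cls$, $\tick$ and colours $c_\kappa$, where $\kappa$ ranges over the residues modulo $K+2$. A position is \emph{real} if it satisfies $\act=\bigvee\Sigma$. A timed word is \emph{padded} if it meets the following conditions.
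\begin{enumerate}
\item[(P1)] Each position satisfies exactly one of $\opn,\act,\cls$. Among the positions with any one timestamp, $\opn$ marks exactly the first and $\cls$ exactly the last. Position $2$ is real.
\item[(P2)] Every integer from $0$ to the last timestamp is a timestamp. The \emph{ticks}, that is, the positions satisfying $\tick$, are the $\opn$ positions with integer timestamps.
\item[(P3)] The colour $c_\kappa$ holds at $k$ iff $\lfloor\tau_k\rfloor\equiv\kappa\pmod{K+2}$.
\item[(P4)] (Imposed only if $\reg$ occurs in $\varphi$.) If a real position has timestamp $t$, then $t+1,\dots,t+K+1$ are timestamps.
\end{enumerate}
An $\mtl$ formula $\Pad$ defines these words. Put $\gap=\nx_{(0,\infty)}\top$ and $\last=\neg\nx\top$. Then $\Pad$ says that each position has exactly one colour and exactly one of $\opn,\act,\cls$, and it has one more conjunct for each condition:
\begin{align*}
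&\opn\wedge\nx\,\act\wedge\wB\big[(\gap\leftrightarrow\nx\,\opn)\wedge(\cls\leftrightarrow(\gap\vee\last))\big],\\
&\tick\wedge\wB\big[\tick\to\big(\opn\wedge\Box_{[0,1)}\neg\tick\wedge(\fut_{[0,1]}\tick\vee\Box_{[1,\infty)}\bot)\big)\big],\\
&c_0\wedge\textstyle\bigwedge_\kappa\wB\big[c_\kappa\to\big(\last\vee\nx(\tick\wedge c_{\kappa+1})\vee\nx(\neg\tick\wedge c_\kappa)\big)\big],\\
&\Box\big[\act\to\textstyle\bigwedge_{m=1}^{K+1}\fut_{[m,m]}\top\big].
\end{align*}
Only the last of these uses an interval that is not one-sided.

The \emph{core} of a padded word is the timed word over $\Sigma$ formed by its real positions. Every timed word $\rho$ over $\Sigma$ is a core. Indeed, take the times $\tau_i+m$ for integers $0\le m\le K+1$, together with the integers from $0$ to $\tau_{|\rho|}+K+1$. At each such time insert an $\opn$ and a $\cls$ position around the real positions, if any, and then add the ticks and colours.

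\paragraph{Reduction to One Modality.}
Let $\F_IA$ hold at $i$ if there is $j>i$ such that $\tau_j-\tau_i\in I$ and $A$ accepts $(i,j]$. Write $A\cdot\theta$ for an automaton that runs $A$ and then reads one more position, which must satisfy $\theta$.

\begin{lemma}\label{lem:one}
Each subformula $\chi$ of $\varphi$ has a translation $\chi'$ in $\mtl+\F$, with finite endpoints at most $K$, that holds at a real position of a padded word iff $\chi$ holds at that position of the core. If $\chi$ contains no $\reg$, then the only modalities of $\chi'$ are $\F_I$ with $I$ an interval of $\chi$.
\end{lemma}

\begin{proof}
The translation keeps propositions and commutes with Boolean connectives. From an automaton $A$ form $A'$ by replacing each label $\theta$ with $\act\wedge\theta'$ and adding a loop labelled $\neg\act$ at every state. Thus $A'$ runs $A$ on the real positions and skips the others.

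For $\varphi_1\,\ureg_{I,A}\,\varphi_2$, first conjoin $\varphi_1$ to every label of $A$. The translation is then $\F_I(A'\cdot(\act\wedge\varphi_2'))$.

For $\reg_IA$ with $I=\langle l,u\rangle$, put $d=u-l$ and
\[
(\reg_IA)'=\begin{cases}
\eta&\text{if }I=[0,u\rangle,\\
\fut_{[l,l]}(\opn\wedge\eta)&\text{if }I=[l,u\rangle,\ l>0,\\
\fut_{[l,l]}(\cls\wedge\eta)&\text{if }I=(l,u\rangle,
\end{cases}
\]
where
\[
\eta=\begin{cases}
\F_{[d,d]}(A'\cdot\cls)&\text{if }I=\langle l,u],\\
\F_{[d,d]}(A'\cdot\opn)&\text{if }I=\langle l,u),\ u<\infty,\\
\F_{[0,\infty)}(A'\cdot\last)&\text{if }u=\infty.
\end{cases}
\]
From a real position $i$, the first display selects a position $\alpha$ at which $\eta$ is evaluated, and $\eta$ selects a position $\beta>\alpha$. Both exist and are unique, by (P1) and (P4). The real positions in $(\alpha,\beta)$ form exactly the $I$-window of $i$ in the core.
\end{proof}

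\paragraph{Recording Untimed Properties.}
Let $B$ be an automaton with propositional labels. We call the following two properties of a position $k$ \emph{untimed}:
\[
\overrightarrow B:\ B\text{ accepts }(k,j]\text{ for some }j>k,\qquad
\overleftarrow B:\ B\text{ accepts }[j,k]\text{ for some }j\le k.
\]
A \emph{definition} of some fresh propositions is a formula that, on any timed word, is satisfied by exactly one way of adding these propositions to the positions. The next lemma is the usual encoding of automaton connectives; compare \cite{VW94}.

\begin{lemma}\label{lem:untimed}
There is a definition in $\ltl$, of size polynomial in $B$, under which $\overrightarrow B$ and $\overleftarrow B$ are equivalent to propositional formulae of polynomial size.
\end{lemma}

\begin{proof}
Let $q_0$ be the initial state, and let $f_q$ be $\top$ if $q$ is final and $\bot$ otherwise. Take fresh propositions $y_q,z_q$ for each state $q$. Require $z_{q_0}$ everywhere, and $\neg z_q$ at position $1$ for $q\ne q_0$. Also require everywhere
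\[
y_p\leftrightarrow\bigvee_{p\xrightarrow{\theta}r}\nx\big(\theta\wedge(f_r\vee y_r)\big)
\qquad\text{and}\qquad
\last\vee\Big(\nx z_q\leftrightarrow\bigvee_{r\xrightarrow{\theta}q}(z_r\wedge\theta)\Big)
\]
for all $p$ and all $q\ne q_0$. These equations determine the $y_p$ from right to left and the $z_q$ from left to right. By induction, $y_p$ holds at $k$ iff some $(k,j]$ with $j>k$ leads from $p$ to a final state. Likewise $z_q$ holds at $k$ iff some $[j,k)$ with $j\le k$ leads from $q_0$ to $q$. So $\overrightarrow B$ is $y_{q_0}$, and $\overleftarrow B$ is the disjunction of $z_r\wedge\theta\wedge f_q$ over all transitions $r\xrightarrow{\theta}q$.
\end{proof}

\paragraph{Cutting a Run.}
Let $A$ have propositional labels, and let $I=\langle l,u\rangle$ have finite endpoints at most $K$. Put $E=\{l,u\}\setminus\{0,\infty\}$. If $l<u$, let $I_l=\langle l,\infty)$ and $I_u=[0,u\rangle$, with the brackets of $I$. If $l=u$, let $I_l=I$. For $n\in E$, the intervals $I_n$ and $I$ agree on $(n-1,n+1)$.

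For positions $i<j$ of a padded word, let $\#(i,j)$ be the number of ticks in $(i,j]$. By (P2),
\begin{equation}\label{eq:count}
\#(i,j)=\lfloor\tau_j\rfloor-\lfloor\tau_i\rfloor,\qquad\text{so}\qquad|\tau_j-\tau_i-\#(i,j)|<1.
\end{equation}
For $n\in E$ and a state $q$ of $A$, consider three properties.
\begin{itemize}
\item $X_q^n$ holds at $i$ if there is an $n$th tick $g$ after $i$, and $(i,g]$ can lead $A$ from its initial state to $q$.
\item $Y_q$ holds at $j$ if $(g,j]$ can lead $A$ from $q$ to a final state, where $g$ is the last tick with $g\le j$.
\item $V$ holds at $i$ if $\F_IA$ has a witness $j$ with $\#(i,j)\notin E$.
\end{itemize}

\begin{lemma}\label{lem:cut}
On padded words, $X^n_q$, $Y_q$ and $V$ are untimed, with automata of size polynomial in $A$ and $K$, and at every position
\begin{equation}\label{eq:cut}
\F_IA\ \leftrightarrow\ V\vee\bigvee_{n\in E}\ \bigvee_{q,\kappa}\Big(c_\kappa\wedge X_q^n\wedge\big(\neg c_{\kappa+n+1}\until_{I_n}(c_{\kappa+n}\wedge Y_q)\big)\Big).
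\end{equation}
\end{lemma}

\begin{proof}
The automaton for $X_q^n$ runs $A$, counts ticks, and accepts if it enters $q$ on the $n$th tick. The automaton for $Y_q$ reads a tick and then runs $A$ from $q$ on positions that are not ticks.

For $V$, let $n=\#(i,j)\notin E$, and use \eqref{eq:count}. If $n=0$, the distance $\tau_j-\tau_i$ lies in $(0,1)$ when $(i,j]$ contains an $\opn$ position, and is $0$ otherwise. If $1\le n\le K$, then $(n-1,n+1)$ contains no endpoint of $I$, so the distance is in $I$ iff $n\in I$. If $n>K$, the distance is in $I$ iff $u=\infty$. So it suffices to run $A$ while counting ticks up to $K+1$ and remembering whether $\opn$ has occurred.

Now let $n\in E$, let $c_\kappa$ hold at $i$, and let $j>i$. We claim that $\#(i,j)=n$ iff $c_{\kappa+n}$ holds at $j$ and $c_{\kappa+n+1}$ fails throughout $(i,j)$. The forward implication holds because $\kappa,\dots,\kappa+n+1$ are distinct residues. Conversely, $c_{\kappa+n}$ at $j$ gives $\#(i,j)=n$ or $\#(i,j)\ge n+K+2$. In the second case the $(n+1)$th tick after $i$ lies in $(i,j)$ and has colour $c_{\kappa+n+1}$. This proves the claim.

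When $\#(i,j)=n$, the $n$th tick after $i$ is the last tick up to $j$. Hence $A$ accepts $(i,j]$ iff, for some $q$, $X_q^n$ holds at $i$ and $Y_q$ holds at $j$. By \eqref{eq:count}, also $\tau_j-\tau_i\in I$ iff $\tau_j-\tau_i\in I_n$. The disjuncts for $n$ therefore say exactly that $\F_IA$ has a witness with $\#(i,j)=n$.
\end{proof}

\paragraph{The Equisatisfiable Formula.}
Go through the subformulae $\chi$ of $\varphi'$, innermost first. Give each a fresh proposition $w_\chi$, defined by $\wB(w_\chi\leftrightarrow\hat\chi)$. Here $\hat\chi$ is $\chi$ with its immediate subformulae, including automaton labels, replaced by their propositions. If $\hat\chi=\F_IA$, replace it by the right side of \eqref{eq:cut}, and express $V$, $X_q^n$ and $Y_q$ by Lemma~\ref{lem:untimed}. Let $\psi$ be the conjunction of all these definitions with $\Pad\wedge\nx w_{\varphi'}$. This is an $\mtl$ formula.

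A padded word has exactly one labelling that satisfies the definitions, and in it $w_\chi$ holds exactly where $\chi$ does. Position $2$ is the first position of the core. So by Lemma~\ref{lem:one}, the models of $\varphi$ are exactly the cores of the models of $\psi$. With Theorem~\ref{thm:known}(a), this proves (1).

The construction takes time polynomial in $K$, the number of distinct subformulae of $\varphi$, and the sizes of its automata. Each of these is at most exponential in the length of $\varphi$, even for $\UM$ with a binary modulus. If $\varphi$ is in $\mitl+\UM$ or $\mitl+\ureg$, then (P4) is not imposed and every $I_n$ is one-sided. So $\psi$ is an $\mitl_{0,\infty}$ formula of exponential size. Both logics contain $\mitl$, so Theorem~\ref{thm:known}(b) gives (2) and (3).\qed

\medskip
If windows with $0\in I$ are meant to include all positions with timestamp $\tau_i$, only one case of Lemma~\ref{lem:one} changes. One evaluates $\eta$ at the last $\opn$ position before $i$. This is an untimed property over the proposition $w_\eta$, so Lemma~\ref{lem:untimed} applies.

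\subsection{Proof of Theorem \ref{thm:sat}.4}

A parity count can read the label of a position one time unit ahead. Suppose that timestamps increase strictly. Let $f(i)$ be the first position with timestamp at least $\tau_i+1$. If there is none, put $f(i)=|\rho|+1$, where we regard $\theta$ as false. Define
\[
\Jump\,\theta\ =\ \big(\nx\theta\leftrightarrow\MC^{0\%2}_{(0,1)}(\theta\leftrightarrow\neg\nx\theta)\big).
\]
The $(0,1)$-window of $i$ is $i+1,\dots,f(i)-1$, and the counted formula holds at $k$ iff $\theta$ changes value from $k$ to $k+1$. The count is even iff $\theta$ has the same value at $i+1$ and at $f(i)$. Hence \emph{$\Jump\,\theta$ holds at $i$ iff $\theta$ holds at $f(i)$}.

We use $\Jump$ in place of $\fut_{[1,1]}$ in the channel encoding of \cite{OW07}. Alternating labels prevent two messages from sharing a copy, much as in the lower bounds of \cite{KMP17}.

Take an instance of Theorem~\ref{thm:known}(c), and list the edges of a path in reverse order. A \emph{matching} is a strictly increasing map $g$ that sends each read position $i$ to a write position $g(i)>i$ with the same message. The path is executable iff it has a matching. Indeed, an execution matches each read to the write that supplied it. Conversely, given a matching, lose each unmatched message as soon as it is written.

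We use one proposition for each edge and one more proposition $b$. Let $\mathsf{rd}_m$ and $\mathsf{wr}_m$ be the disjunctions of the edges labelled $?m$ and $!m$, and let $\mathsf{rd}=\bigvee_m\mathsf{rd}_m$. Our formula says, in $\ltl$, that each position carries exactly one edge and that these edges form a reversed path from $v$ to $v'$. Its other conjuncts are $\wB(\gap\vee\last)$, which makes timestamps increase strictly, and
\[
\wB\big[(\mathsf{rd}\wedge\beta)\to\neg\big(\neg\mathsf{rd}\until(\mathsf{rd}\wedge\beta)\big)\big],\qquad
\wB\big[(\mathsf{rd}_m\wedge\beta)\to\Jump(\mathsf{wr}_m\wedge\beta)\big]
\]
for all $m$ and all $\beta\in\{b,\neg b\}$. It is an $\mitl+\MC$ formula computable in polynomial time.

In a model, $f$ is nondecreasing and sends each read to a later write with the same message and the same value of $b$. Consecutive reads differ on $b$, so their images differ. Thus $f$ restricts to a matching.

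Conversely, let a reversed path have a matching $g$. We choose $0=\tau_1<\tau_2<\cdots$ in turn, keeping the invariant that $\tau_k<\tau_i+1$ for all reads $i\le k<g(i)$. If $k=g(i)$, put $\tau_k=\tau_i+1$. This exceeds $\tau_{k-1}$ by the invariant. It preserves the invariant, because $g(i')>g(i)$ implies $i'>i$. If $k$ is not in the image of $g$, any $\tau_k$ slightly above $\tau_{k-1}$ will do. Now $f=g$ on reads. Let $b$ alternate along the reads, and copy its value from $i$ to $g(i)$. The result is a model.\qed

\section{Star-Free Expressions, Freeze Logic and Automata}

This section proves the second main theorem of \cite{KMP17}.

\begin{theorem}\label{thm:equiv}
$\sfmtl$, $\tptl$ and $\po$-1-clock ATA define the same timed languages.
\end{theorem}

\paragraph{The Two Logics.}
For a finite set $S$ of formulae and $T\subseteq S$, let $\chi_T$ say that the true members of $S$ are exactly those in $T$. We identify the letter $T\in2^S$ with $\chi_T$. Any expression over $S$ can be rewritten over $2^S$; this is the exclusive normal form of \cite{KMP17}. The logic $\sfmtl$ is the fragment of $\regmtl$ whose expressions are in this form and denote star-free languages over $2^S$.\footnote{Exclusiveness is needed for the theorem to be true. The language $(\theta_1\theta_2)^*$ is star-free over two letters. But if $\theta_1$ and $\theta_2$ are both valid, it says that a window has even length, which $\tptl$ cannot say when all timestamps are $0$.}

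The logic $\tptl$ extends $\ltl$ with strict until by $x\in I$ and $x.\theta$. It is evaluated at a position $i$ with a stored time $\nu$, initially $0$. The constraint $x\in I$ means $\tau_i-\nu\in I$, and $x.\theta$ evaluates $\theta$ with $\nu=\tau_i$. A formula is \emph{closed} if all its constraints lie under some $x.$\,; its truth is then independent of $\nu$. As $\tau_1=0$, the formulae $\theta$ and $x.\theta$ have the same models. So the next lemma shows that the two logics define the same languages. Tagging positions by regions follows \cite{KMP18}; see also \cite{KMMP21}.

\begin{lemma}\label{lem:logics}
Every $\sfmtl$ formula is equivalent, at all positions, to a closed $\tptl$ formula. Every $\tptl$ formula $x.\theta$ is equivalent, at all positions, to an $\sfmtl$ formula.
\end{lemma}

\begin{proof}
Let $K$ bound the finite endpoints, and let $R_0,\dots,R_m$ be the regions $[0,0]$, $(0,1)$, \dots, $[K,K]$, $(K,\infty)$. Given a finite set $S$ of formulae, the \emph{view} from $i$ is the untimed word with one letter $(T,R)$ for each position $k\ge i$. Here $T$ is the set of members of $S$ true at $k$, and $R$ is the region containing $\tau_k-\tau_i$. We prove both claims by induction on the formula, using Theorem~\ref{thm:known}(d).

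For the first claim, only modalities need attention. Let $S$ be the set of formulae from which the modality is built. Its truth at $i$ is a first-order property of the view. For $\reg_I$, relativize a first-order definition of the star-free language to the non-initial positions whose region lies in $I$. For $\until_I$ and $\ureg_I$, quantify the witness $j$ and relativize to $(i,j)$. Take an equivalent $\ltl$ formula. Replace each letter $(T,R)$ by $\chi_T\wedge x\in R$, using the closed translations of the members of $S$, and put $x.$ in front.

For the second claim, $\theta$ is an $\ltl$ formula over propositions, constraints and its maximal subformulae $x.\theta'$. Let $S$ consist of $\Sigma$ and the translations of these subformulae. Then there is a star-free language $L$ such that $x.\theta$ holds at $i$ iff the view from $i$ is in $L$. Since timestamps do not decrease, the view factors as
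\[
(T,R_0)\,h_0(w_0)\cdots h_m(w_m),
\]
where $w_r\in(2^S)^*$ is the word read in the $R_r$-window of $i$, and $h_r$ tags each letter with $R_r$. Membership in $L$ depends only on $T$ and the syntactic classes of the $h_r(w_r)$. Hence $x.\theta$ is equivalent to
\[
\bigvee\Big(\chi_T\wedge\bigwedge_{r=0}^m\reg_{R_r}\,h_r^{-1}(C_r)\Big),
\]
where the disjunction is over all $T$ and all syntactic classes $C_0,\dots,C_m$ of $L$ with $(T,R_0)C_0\cdots C_m\subseteq L$. Each $C_r$ is star-free. So is $h_r^{-1}(C_r)$, because the inverse of a letter-to-letter morphism commutes with Boolean operations and concatenation.
\end{proof}

\paragraph{The Automata.}
A \emph{1-clock alternating timed automaton} (ATA) has finitely many locations, an initial location $s_0$, and a set of final locations. For each location $s$ and letter $a$ it has a formula $\delta(s,a)$, built from $\top$, $\bot$, locations and constraints $x\in I$ by $\wedge$, $\vee$ and the reset $x.$\,. On a finite word, acceptance can be defined from right to left. The pair $(s,\nu)$ accepts from $|\rho|+1$ iff $s$ is final. It accepts from $i\le|\rho|$ iff $\delta(s,\sigma_i)$ is true at $i$ with stored time $\nu$. Here constraints and resets are read as in $\tptl$, and a location $t$ is true with stored time $\nu'$ iff $(t,\nu')$ accepts from $i+1$. The word is accepted iff $(s_0,0)$ accepts from $1$.

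The ATA is \emph{partially ordered} ($\po$) if its locations can be ordered so that $\delta(s,a)$ mentions only $s$ and lower locations, and never $s$ under a reset. The remaining step is the familiar correspondence between $\ltl$ and very weak alternating automata \cite{LT00}, adapted to one clock as in \cite{OW07,KMP17}.

\begin{lemma}\label{lem:ata}
$\tptl$ and $\po$-1-clock ATA define the same timed languages.
\end{lemma}

\begin{proof}
Given an automaton, we define by induction along the order a formula $\beta_s$ that holds at $(i,\nu)$ iff $(s,\nu)$ accepts from $i$. In $\bigvee_a(\chi_a\wedge\delta(s,a))$, replace each lower location $t$ by $\nx\beta_t$ if $t$ is not final, and by $\last\vee\nx\beta_t$ if it is. Then replace $s$ by $\top$ to get $\gamma_1$, and by $\bot$ to get $\gamma_0$. Since $s$ occurs positively and under no reset, $(s,\nu)$ accepts from $i$ iff either $\gamma_0$ holds, or $\gamma_1$ holds and $(s,\nu)$ accepts from $i+1$. So we take
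\[
\beta_s=\gamma_0\vee\big(\gamma_1\wedge(\gamma_1\until\gamma_0)\big),
\]
with the further disjunct $\wB\gamma_1$ if $s$ is final. The required formula is $\beta_{s_0}$.

Given a formula $\varphi$, take an initial location $s_0$. For each until subformula $\theta$, add a non-final location $s_\theta$ and a final location $\bar s_\theta$. The \emph{dual} of a transition formula swaps $\top$ with $\bot$, $\wedge$ with $\vee$, and $s_\theta$ with $\bar s_\theta$. It keeps resets, and replaces each constraint by the disjunction of constraints expressing its complement. For a subformula $\zeta$, form $[\zeta]_a$ by evaluating propositions on $a$, replacing each outermost until subformula $\theta$ by $s_\theta$, and reading negation as the dual. Put $\delta(s_0,a)=[\varphi]_a$. For $\theta=\zeta_1\until\zeta_2$, put
\[
\delta(s_\theta,a)=[\zeta_2]_a\vee([\zeta_1]_a\wedge s_\theta),
\]
and let $\delta(\bar s_\theta,a)$ be its dual. By downward induction on $i$, the formula $\theta$ holds at $(i,\nu)$ iff $(s_\theta,\nu)$ accepts from $i+1$, iff $(\bar s_\theta,\nu)$ does not. Consequently $[\zeta]_{\sigma_i}$ and $\zeta$ agree at $(i,\nu)$, and the automaton accepts exactly the models of $\varphi$. It is partially ordered by the subformula relation, with $s_0$ on top.
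\end{proof}

Lemmas~\ref{lem:logics} and~\ref{lem:ata} prove Theorem~\ref{thm:equiv}.

\section{Discussion}

The runs that \cite{KMP17} tracks start at unboundedly many positions, which is why they have to be merged. In Lemma~\ref{lem:cut} each half of a run is attached to a tick, so only the state at that tick has to be named. Identity \eqref{eq:cut} then serves for $\reg$, $\ureg$ and $\UM$, and for bounded and unbounded intervals. It also replaces the separate passage from $\mitl$ to $\mitl_{0,\infty}$ in \cite{KMP17}. For decidability alone, the translation to alternating automata is also short. The advantage of the present reduction is that the two elementary bounds need only one more paragraph.

The proof also shows where the fragments separate. Starting from non-punctual intervals, the reduction introduces punctuality only to locate the ends of a $\reg$ window. The formula $\Jump$ shows why this has a cost: a parity count over a window already reveals the label at its far end, and that suffices to simulate a lossy channel.

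\end{document}
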